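\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=23mm, right=23mm, bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\esat}{\mathrm{sat}_{\mathrm{ext}}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}
\title{\Large{\textbf{SLICING POSETS AND THE BOUNDEDNESS OF EXTERNAL SATURATION NUMBERS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cP$ be a finite poset, and fix an $n$-dimensional subcube of a larger hypercube. A family in the larger hypercube is externally $\cP$-saturated if it has no induced copy of $\cP$, its members have distinct projections to the subcube, and every set of the subcube outside the family completes an induced copy of $\cP$. P\'alv\"olgyi and Patk\'os conjectured that every poset has such families of size bounded independently of $n$, in contrast with ordinary induced saturation.

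In this paper we prove their conjecture. Our starting point is the method of Ivan and Jaffe for saturating a `glued' poset, in which every set is trapped between a copy of a lower part and a copy of an upper part of the poset. We extend this method to arbitrary posets by cutting them into slices of height at most 2, and we complete the construction with a Ramsey argument.
\end{abstract}

\section{Introduction}
A \textit{copy} of a poset $\cP$ in a poset $\mathcal Q$ is a subset of $\mathcal Q$ which, with the order it inherits, is isomorphic to $\cP$. Thus all our copies are induced. If there is no such copy, then $\mathcal Q$ is \textit{$\cP$-free}. Families of sets are ordered by inclusion, and $2^{[n]}$ is the family of all subsets of $[n]=\{1,\dots,n\}$. The maximal $\cP$-free subfamilies of $2^{[n]}$ are called \textit{$\cP$-saturated}, and $\sat(n,\cP)$ denotes the least size of such a family.

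Saturation for chains was first studied by Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{gerbner}, and the general induced problem by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}. If copies are not required to be induced, then the size of the ground set hardly matters: Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh} proved that $2^{|\cP|-2}$ sets always suffice. For induced copies this is far from true. Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} proved that $\sat(n,\cP)=\Omega(\sqrt n)$ whenever it is unbounded, and many natural posets are of this kind. For instance, Ivan and Jaffe \cite{sums} showed that the growth is linear for every complete multipartite poset other than a chain.

Does the dependence on $n$ disappear if the family may use sets from outside the cube that it has to saturate? P\'alv\"olgyi and Patk\'os \cite{external} made this question precise as follows. A family $\cF\subseteq 2^{[N]}$, where $N\geq n$ is arbitrary, is \textit{externally $\cP$-saturated} for $2^{[n]}$ if there is a set $A\subseteq[N]\setminus[n]$ such that
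\begin{enumerate}
\item[(i)] $\cF$ is $\cP$-free;
\item[(ii)] if $B\subseteq[n]$ and $A\cup B\notin\cF$, then $\cF\cup\{A\cup B\}$ contains a copy of $\cP$;
\item[(iii)] the projections $F\cap[n]$, for $F\in\cF$, are distinct.
\end{enumerate}
The least size of such a family is the \textit{external saturation number}, which we write as $\esat(n,\cP)$. Clearly $\esat(n,\cP)\leq\sat(n,\cP)$. The difficulty lies in (iii), without which $|\cP|$ sets are always enough \cite{external}. Because of (iii), a set near the bottom of the cube has very few members of $\cF$ below it, and a set near the top has very few above it. In general, therefore, different sets must play different roles in $\cP$, and the partial copies prepared for these roles must not combine into a full one.

\begin{conjecture}[\cite{external}]\label{conj}
For every finite poset $\cP$ there is a constant $C_{\cP}$ such that $\esat(n,\cP)\leq C_{\cP}$ for all $n$.
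\end{conjecture}

P\'alv\"olgyi and Patk\'os verified this for antichains, forks and their duals, generalised diamonds, posets with an isolated point or an isolated 2-element chain, and a class of posets of height 2 which includes the complete bipartite ones. We are not aware of any later progress. In this paper we settle the conjecture in full.

\begin{theorem}\label{main}
Every finite poset has bounded external saturation number.
\end{theorem}

The main idea comes from the work of Ivan and Jaffe \cite{gluing} on the \textit{gluing}, or linear sum, $\cP_2*\cP_1$, in which all of $\cP_2$ is placed above all of $\cP_1$. To saturate a gluing of antichains, they start from carefully spaced layers of a hypercube of bounded dimension. Every set is then trapped between a copy of the summands below some summand and a copy of the summands above it, and only that one summand remains to be dealt with \cite[Section 4]{gluing}. In \cite[Section 3]{gluing} they similarly fill the intervals left by a bounded starting family with saturated families for the separate summands.

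A typical poset is not a gluing of smaller ones, so we move the gluing from the forbidden poset to the family. If $\cP$ has height $h$, our family starts as a gluing of $h-1$ posets, with some of the relations between them removed. Any copy of $\cP$ in it is cut into $h-1$ slices of height at most 2, and we rule out the copy by restricting the connected pieces of these slices.

The plan of the paper is as follows. In Section 2 we restate the problem in terms of abstract posets, and we introduce slicings. In Section 3 we deal with a single slice. Here we adapt the greedy colex process of \cite{keszegh}, and the device of replacing a point by a 2-element chain from \cite{external}. In Section 4 we put the slices together, so that every set completes a forbidden piece, correctly placed between the lower and the upper part of $\cP$. A copy of $\cP$ may need several such pieces, and in Section 5 we supply the others, using the partite method of Ne\v set\v ril and R\"odl \cite{partite}. The only results that we use without proof are Hall's theorem and the Hales--Jewett theorem.

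Throughout, subposets and embeddings are induced, and a map $f$ is \textit{order-preserving} if $x\leq y$ implies $f(x)\leq f(y)$. A poset is \textit{connected} if its comparability graph is, and in a \textit{disjoint union} of posets the points of different parts are incomparable. The \textit{height} of a poset is the largest size of a chain in it, and $\hgt(x)$ is the largest size of a chain of $\cP$ whose top point is $x$. We write $C_k$ for the chain with $k$ points.

\section{Slicing a poset}
This section has two purposes. We first show that the external coordinates allow us to work with an abstract poset, in which only the points comparable to sets of the cube need to be given projections. We then give the criterion that will keep this poset $\cP$-free.

Let $\cF$ be a finite poset and $Y$ a finite set. A \textit{marking} of $\cF$ consists of a down-set $L$, an up-set $U$ disjoint from $L$, and an order-preserving map $\pi:L\cup U\to2^Y$, such that $\pi$ is injective on $L$, $\pi$ is injective on $U$, and
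$$a<b\quad\text{whenever }a\in L,\ b\in U\text{ and }\pi(a)\subseteq\pi(b).$$
For $X\subseteq Y$, let $\cF+X$ be obtained from $\cF$ by adding a new point which is above exactly those $a\in L$ with $\pi(a)\subseteq X$, and below exactly those $b\in U$ with $X\subseteq\pi(b)$. The conditions on a marking ensure that this is a poset.

\begin{lemma}\label{realise}
Suppose that a $\cP$-free poset $\cF$ has a marking such that $\cF+X$ contains a copy of $\cP$ for every $X\subseteq Y$. Then $\esat(n,\cP)\leq|\cF|$ for all $n>|Y|+|\cF|$.
\end{lemma}
\begin{proof}
Let $M=\cF\setminus(L\cup U)$. Regard $Y$ as a subset of $[n]$, and choose distinct elements $c_y\in[n]\setminus Y$ for $y\in M$. These do not exhaust $[n]\setminus Y$. As external coordinates we take the points of $\cF$ and one more symbol $\infty$, and we put $A=L\cup\{\infty\}$. We represent $x\in\cF$ by the set $F_x=B_x\cup E_x$, where
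\begin{align*}
B_x&=\bigcup_{a\in L,\ a\leq x}\pi(a)\ \cup\ \{c_y:y\in M,\ y\leq x\}, & E_x&=\{y:y\leq x\} &&\text{if }x\notin U,\\
B_x&=\pi(x)\cup([n]\setminus Y), & E_x&=\{y:y\leq x\}\cup A &&\text{if }x\in U.
\end{align*}
If $x\leq y$ then $F_x\subseteq F_y$. Conversely, if $F_x\subseteq F_y$ then $x\in E_y$, so either $x\leq y$, or $x\in L$ and $y\in U$. In the second case $\pi(x)\subseteq\pi(y)$, and again $x<y$. Hence the sets $F_x$ form a copy of $\cF$.

The projection $B_x$ contains none of $[n]\setminus Y$ if $x\in L$, all of it if $x\in U$, and some but not all of it if $x\in M$. Within $L$ and within $U$ the projections are distinct because $\pi$ is injective, and within $M$ they are distinguished by the elements $c_y$.

Finally, let $B\subseteq[n]$ and $X=B\cap Y$. We have $F_x\subseteq A\cup B$ if and only if $x\in L$ and $\pi(x)\subseteq X$, and $A\cup B\subseteq F_x$ if and only if $x\in U$ and $X\subseteq\pi(x)$. So adding $A\cup B$ to our family gives a copy of $\cF+X$, which contains $\cP$.
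\end{proof}

From now on we fix $\cP$, with $k$ points and height $h$. If $h=1$, then Lemma~\ref{realise} applies to an antichain of size $k-1$ with $L=U=Y=\emptyset$, so we assume that $h\geq2$.

A \textit{slicing} of $\cP$ is a map $\sigma:\cP\to[h-1]$ with $\sigma(x)\in\{\hgt(x)-1,\hgt(x)\}$ for all $x$. Such a map is order-preserving, and each \textit{slice} $\sigma^{-1}(t)$ has height at most 2. The connected components of $\sigma^{-1}(t)$ are the \textit{$t$-pieces} of $\sigma$. Call a poset \textit{small} if it is connected, has height at most 2 and has at most $k$ points.

Consider sequences $\cG_1,\dots,\cG_{h-1}$ of classes of small posets, taken up to isomorphism, with the following properties.
\begin{itemize}
\item Each $\cG_t$ contains the one-point poset and is closed under taking connected subposets.
\item There is no slicing in which, for every $t$, all the $t$-pieces belong to $\cG_t$.
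\end{itemize}
Such a sequence exists: we may let each $\cG_t$ consist of the one-point poset, since two points of a longest chain always share a slice. As there are only finitely many small posets, we may fix such a sequence which is maximal under inclusion.

We say that a poset, of any height, is \textit{$t$-light} if all its small subposets belong to $\cG_t$. Members of $\cG_t$ are $t$-light, and so are disjoint unions of $t$-light posets. A small poset is \textit{$t$-critical} if it is not in $\cG_t$, but all its proper connected subposets are. Thus a poset is $t$-light if and only if it has no $t$-critical subposet.

The next lemma says that if $\Gamma_t$ is $t$-light for every $t$, then the gluing $\Gamma_{h-1}*\dots*\Gamma_1$ is $\cP$-free, and that this survives the removal of relations between different summands.

\begin{lemma}\label{free}
Let $\mathcal Q$ be a poset with an order-preserving map $\lambda:\mathcal Q\to[h-1]$ such that $\lambda^{-1}(t)$ is $t$-light for every $t$. Then $\mathcal Q$ is $\cP$-free.
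\end{lemma}
\begin{proof}
Suppose that $\cP$ is a subposet of $\mathcal Q$. For $x\in\cP$, put $\sigma(x)=\hgt(x)$ if $\lambda(x)\geq\hgt(x)$, and $\sigma(x)=\hgt(x)-1$ otherwise. Since $\lambda$ takes values in $[h-1]$, so does $\sigma$, and hence $\sigma$ is a slicing.

Let $x<y$ and $\sigma(x)=\sigma(y)=t$. Then $\hgt(x)=t$ and $\hgt(y)=t+1$, so the definition of $\sigma$ gives $t\leq\lambda(x)\leq\lambda(y)\leq t$. Therefore every $t$-piece with at least two points lies in $\lambda^{-1}(t)$. It follows that, for every $t$, all the $t$-pieces belong to $\cG_t$, a contradiction.
\end{proof}

\begin{lemma}\label{critical}
For every $t\in[h-1]$ there is a $t$-critical poset. Moreover, if $\cH$ is $t$-critical, then there is a slicing in which at least one $t$-piece is isomorphic to $\cH$, and in which, apart from the $t$-pieces isomorphic to $\cH$, every $s$-piece belongs to $\cG_s$ for every $s$.
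\end{lemma}
\begin{proof}
Put $\sigma(x)=\hgt(x)$ if $\hgt(x)\leq t$, and $\sigma(x)=\hgt(x)-1$ otherwise. All slices other than $\sigma^{-1}(t)$ are antichains, so some $t$-piece is not in $\cG_t$, and this piece contains a $t$-critical poset. For the second part, the class $\cG_t\cup\{\cH\}$ is closed under taking connected subposets. By maximality, there is a slicing all of whose pieces are allowed once $\cH$ is added to $\cG_t$, and this slicing must have $\cH$ as a $t$-piece.
\end{proof}

\section{Saturating a single slice}
Our aim in this section is to build, for each $t$, a $t$-light poset in which every set close to a certain layer completes a $t$-critical poset. We need the copies created by different sets to be well separated, and we arrange this by keeping the construction local.

We first fix the parameters. Let $\Delta=(8k+2)^{2k}$. A \textit{type} is a quadruple $\tau=(t,\cH,v,\gamma)$, where $t\in[h-1]$, $\cH$ is a $t$-critical poset (one from each isomorphism class), $v\in\cH$ and $\gamma\in[\Delta]$. Let $q$ be the number of types, and let $g=k+q2^{k+1}$. For an even integer $m$, put
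$$r_t=m/2+2gt\qquad(0\leq t\leq h).$$
Since $g$ does not depend on $m$, we may fix $m$ so large that
\begin{equation}\label{large}
r_h\leq2(m-r_h-k)\qquad\text{and}\qquad\binom ma\leq2\binom mb\quad\text{whenever }r_0\leq a,b\leq r_h.
\end{equation}
Let $Z=\{z_1,\dots,z_{2k}\}$ be disjoint from $[m]$, and let $Y=[m]\cup Z$. The \textit{position} of a set $X\subseteq Y$ is $X^\circ=X\cap[m]$. If a point $x$ has been given a value $\pi(x)\subseteq Y$, then its position is $\pi(x)^\circ$. Let $\cX_t$ be the family of all $X\subseteq Y$ with $|X^\circ|\in\{r_t-1,r_t,r_t+1\}$.

We will twice use Hall's theorem in the following form.

\begin{lemma}\label{hall}
Let $c$ be a positive integer. Suppose that the edges of a bipartite graph have non-negative weights, with total $1$ at each left vertex and at most $c$ at each right vertex. Then every left vertex can choose a neighbour so that no vertex is chosen more than $c$ times.
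\end{lemma}
\begin{proof}
Any $s$ left vertices have at least $s/c$ neighbours. So Hall's condition holds once every right vertex is replaced by $c$ copies.
\end{proof}

\begin{proposition}\label{slice}
For every $t\in[h-1]$ there are a finite $t$-light poset $\Gamma_t$, an order-preserving map $\pi:\Gamma_t\to2^Y$, a set $L_t$ of minimal points and a set $U_t$ of maximal points, such that $L_t$, $U_t$ and the restriction of $\pi$ form a marking. The points of $L_t$ have positions of size $r_t$, and those of $U_t$ have positions of size $r_t$ or $r_t-1$. Moreover, for every $X\in\cX_t$ there are a type $\tau_X=(t,\cH,v,\gamma)$ and an embedding $\psi_X:\cH\setminus\{v\}\to\Gamma_t$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\psi_X(y)\in L_t$ if and only if $y<v$, and in that case $\pi(\psi_X(y))\subseteq X$. We have $\psi_X(y)\in U_t$ if and only if $y>v$, and in that case $X\subseteq\pi(\psi_X(y))$.
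\item[(b)] Let $I_X$ be the intersection, and $J_X$ the union, of $X^\circ$ and the positions of all the points $\psi_X(y)$. Then $|X^\circ\setminus I_X|\leq k$ and $|J_X\setminus X^\circ|\leq k$.
\item[(c)] If $X\neq X'$ and $\tau_X=\tau_{X'}$, then no point in the image of $\psi_X$ is equal or comparable to a point in the image of $\psi_{X'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $r=r_t$. We begin by letting each $(r+1)$-subset of $[m]$ choose $k$ different $r$-subsets of itself, one at a time. At each step it has at least $m-r_h-k$ unused options, while each $r$-set is an option for at most $r_h$ sets. By \eqref{large} and Lemma~\ref{hall}, with equal weights on the options of each set, we can carry out each step so that no $r$-set is chosen more than twice. In the same way, each $(r-1)$-set chooses $k$ different $r$-sets containing it. Joining every set to the sets it chose gives a graph $\Lambda$ on these three layers, with maximum degree at most $4k$. We call two positions \textit{close} if they are equal or adjacent in $\Lambda$.

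We now build a $t$-light poset $\Gamma$ with three kinds of points: \textit{bottoms}, \textit{tops} and \textit{auxiliary points}. The bottoms will be minimal and the tops maximal, and a bottom $a$ will be below a top $b$ exactly when $\pi(a)\subseteq\pi(b)$.

For $X\in\cX_t$, say that a bottom $a$ is \textit{available} to $X$ if $\pi(a)\subseteq X$ and its position is close to $X^\circ$. Similarly, a top $b$ is available to $X$ if $X\subseteq\pi(b)$ and its position is close to $X^\circ$. We say that $X$ is \textit{blocked} if we can destroy $t$-lightness by adding one point which is either above some available bottoms, or below some available tops, and is incomparable to everything else. A blocked set stays blocked when more points are added. We want every $X\in\cX_t$ to be blocked.

\medskip
\noindent\textbf{Case 1.} $C_2\notin\cG_t$.

Take a bottom with value $B$ for every $r$-set $B\subseteq[m]$, and a top with value $B\cup Z$ for every $(r-1)$-set $B\subseteq[m]$. This is an antichain, so it is $t$-light. Every $X\in\cX_t$ has an available point, and is therefore blocked.

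\medskip
\noindent\textbf{Case 2.} $C_2\in\cG_t$.

In round 0 we take a bottom with value $B$ and a top with value $B\cup Z$ for every $r$-set $B\subseteq[m]$. This is a disjoint union of copies of $C_2$, so it is $t$-light. From now on points are \textit{offered} one at a time. A point is accepted if the poset stays $t$-light, and is refused otherwise.

Let $Y_i=[m]\cup\{z_1,\dots,z_i\}$. In round $i$, for $i=1,\dots,2k$, we go through all $V\subseteq Y_{i-1}$ with $|V^\circ|=r$, and offer a bottom with value $V\cup\{z_i\}$ and a top with value $V\cup\{z_{i+1},\dots,z_{2k}\}$. Note that no two bottoms, and no two tops, have the same value.

Suppose that $|X^\circ|=r$, and consider the two points offered in round $i$ for $V=X\cap Y_{i-1}$. At the time of the offer, any top above the offered bottom has $z_i$ in its value, so it comes from an earlier round. Its value therefore contains $V\cup\{z_i,\dots,z_{2k}\}\supseteq X$. Likewise, any bottom below the offered top comes from an earlier round, so its value is contained in $V\subseteq X$. All these points have position $X^\circ$. Hence, if either offer is refused, then $X$ is blocked. If both are accepted, then $X$ gains an available bottom when $z_i\in X$, and an available top when $z_i\notin X$.

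So after round $2k$, either $X$ is blocked, or it has $k$ available bottoms, or it has $k$ available tops. The same holds when $|X^\circ|=r\pm1$, because of the points of round 0 at the $k$ neighbours of $X^\circ$ in $\Lambda$.

We now treat the unblocked sets $X\in\cX_t$ in turn. Suppose that $X$ has $k$ available bottoms, the other case being dual. By Lemma~\ref{critical} there is a $t$-critical poset $\cH_0$. Identify its minimal points with distinct available bottoms, and offer its maximal points one at a time, as auxiliary points with value $X$. Each of them is placed above the bottoms prescribed by $\cH_0$, and is incomparable to everything else. They cannot all be accepted, and the first refusal shows that $X$ is blocked. This completes Case 2.

\medskip
In both cases $\pi$ is order-preserving on $\Gamma$, and comparable points have close positions. For each $X\in\cX_t$, add to $\Gamma$ a point $v_X$ which shows that $X$ is blocked, and give it position $X^\circ$. The resulting poset has a $t$-critical subposet $\cH_X$, which must contain $v_X$. Now $\cH_X$ is connected and has at most $k$ points, and along each edge of a spanning tree the position changes by at most one element. Thus the intersection and the union of its positions each differ from $X^\circ$ in at most $k$ elements.

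Say that $X$ and $X'$ \textit{conflict} if a point of $\cH_X\setminus\{v_X\}$ is equal or comparable to a point of $\cH_{X'}\setminus\{v_{X'}\}$. Their positions are then at distance less than $2k$ in $\Lambda$. Each position belongs to $2^{2k}$ sets, so $X$ conflicts with fewer than $2^{2k}(4k+1)^{2k}=\Delta$ other sets. We can therefore choose colours $\gamma_X\in[\Delta]$ greedily, so that distinct conflicting sets have different colours. Identifying $\cH_X$ with the chosen member of its isomorphism class, we put $\tau_X=(t,\cH_X,v_X,\gamma_X)$.

Finally, we obtain $\Gamma_t$ from $\Gamma$ by replacing each non-isolated bottom $a$ by a chain $a<a'$, and each non-isolated top $b$ by a chain $b'<b$. The new point, which we call the \textit{double} of the old one, has the same value as the old one and the same relations to all other points. Let $L_t$ and $U_t$ be the sets of original bottoms and tops. These form a marking with positions of the required sizes.

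A small subposet of $\Gamma_t$ that does not contain both a point and its double is isomorphic to a subposet of $\Gamma$. One that does contain both has no third point, as it is connected and has height at most 2. It is then a copy of $C_2$, which is in $\cG_t$ because doubles only occur in Case 2. Hence $\Gamma_t$ is $t$-light.

Let $\psi_X$ fix the points of $\cH_X\setminus\{v_X\}$ that are auxiliary or comparable to $v_X$, and send the others to their doubles. These doubles exist since $\cH_X$ is connected. Then $\psi_X$ is an embedding satisfying (a). Properties (b) and (c) were established above in $\Gamma$, and passing to doubles does not affect them.
\end{proof}

\section{Gluing the slices}
We now trap the critical posets of the previous section between copies of the lower and the upper part of $\cP$. These copies will have their projections in the gaps between the layers $r_0,r_1,\dots,r_h$.

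For each type $\tau=(t,\cH,v,\gamma)$, fix a slicing $\sigma_\tau$ as in Lemma~\ref{critical}. Let $\cH_{\tau,1},\dots,\cH_{\tau,j_\tau}$ be its $t$-pieces isomorphic to $\cH$, and fix isomorphisms $\iota_{\tau,i}:\cH\to\cH_{\tau,i}$. Let
$$\cP_\tau^-=\{x\in\cP:\sigma_\tau(x)<t\}\qquad\text{and}\qquad\cP_\tau^+=\{x\in\cP:\sigma_\tau(x)>t\}.$$
For every $S\subseteq[m]$ of size $r_t-g-k$ we take a new copy of $\cP_\tau^-$, called the \textit{lower block} $(\tau,S)$. For every $T\subseteq[m]$ of size $r_t+g+k$ we take a new copy of $\cP_\tau^+$, called the \textit{upper block} $(\tau,T)$. Blocks may be empty; in particular, lower blocks are empty when $t=1$, and upper blocks are empty when $t=h-1$. When we compare a point of a block with another point `in $\cP$', we refer to the point of $\cP$ that it represents.

\begin{lemma}\label{chains}
We can assign to each lower block $(\tau,S)$ a chain of $k$ subsets of $S$ of size greater than $r_{t-1}$, so that these chains are pairwise disjoint. We can also assign to each upper block $(\tau,T)$ a chain of $k$ subsets of $[m]$ which contain $T$ and have size less than $r_{t+1}-1$, so that these chains are pairwise disjoint. Here $t$ is the first coordinate of $\tau$.
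\end{lemma}
\begin{proof}
We deal with the lower blocks, the upper ones being dual. Different values of $t$ use different layers, so fix $t$. Directly below the layer $r_t-g-k$ take $k$ successive bands, the $j^{\text{th}}$ consisting of $q2^j$ consecutive layers. By the choice of $g$, the lowest of these layers is $r_{t-1}+2q$. We regard the lower blocks for this $t$ as band 0, which thus consists of at most $q$ copies of one layer.

For $j\in[k]$, let each member of band $j-1$ give weight $1/(q2^j)$ to each layer of band $j$, shared equally among its subsets in that layer. By symmetry and \eqref{large}, a set in band $j$ receives at most $2/(q2^j)$ from each of the at most $q2^{j-1}$ layers of band $j-1$. So Lemma~\ref{hall}, with $c=1$, gives an injection from band $j-1$ to band $j$ which sends every set to one of its subsets. Following these injections from band 0 gives the chains.
\end{proof}

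We define $\pi$ on a lower block by giving its points distinct sets of its chain, in increasing order along a linear extension. On an upper block we do the same, and then add $Z$ to every value.

A pair consisting of a lower block $(\tau,S)$ and an upper block $(\tau',T)$ is \textit{matched} if $\tau=\tau'$ and $S\subseteq T$. Let $u$ be a point of a lower block and $w$ a point of an upper block. We declare that
\begin{equation}\label{between}
u<w\quad\text{if and only if}\quad
\begin{cases}
u<w\text{ in }\cP,&\text{when the two blocks are matched},\\
\pi(u)\subseteq\pi(w),&\text{when they are not}.
\end{cases}
\end{equation}

We do not yet know which of the pieces $\cH_{\tau,i}$ a new set should complete, so we prepare for all possibilities. A \textit{choice of roles} is a function $\rho$ with $\rho(\tau)\in[j_\tau]$ for every type $\tau$. It will be important that the blocks and the relations \eqref{between} do not depend on $\rho$.

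\begin{proposition}\label{glue}
For every choice of roles $\rho$ there is a marked poset $\Sigma_\rho$, whose points are those of the blocks and of $\Gamma_1,\dots,\Gamma_{h-1}$, with the following properties.
\begin{enumerate}
\item[(A)] Each block and each $\Gamma_t$ keeps its own order, and the relations between different blocks are exactly those in \eqref{between}.
\item[(B)] Let $\lambda$ be equal to $\sigma_\tau$ on the blocks of type $\tau$, and to $t$ on $\Gamma_t$. Then $\lambda$ is order-preserving, and if $x<y$ and $\lambda(x)=\lambda(y)$, then $x$ and $y$ lie in the same block or in the same $\Gamma_t$.
\item[(C)] For every $X\subseteq Y$ there are a type $\tau=(t,\cH,v,\gamma)$, a matched pair of blocks of type $\tau$, and an embedding $\varphi:\cH\to\Sigma_\rho+X$ which sends $v$ to the new point and all other points into $\Gamma_t$, such that each $\varphi(y)$ has the same relations to the points of these two blocks as $\iota_{\tau,\rho(\tau)}(y)$ has in $\cP$.
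\end{enumerate}
\end{proposition}
\begin{proof}
For $\tau=(t,\cH,v,\gamma)$, write $\iota_\tau=\iota_{\tau,\rho(\tau)}$ and $p_\tau=\iota_\tau(v)$. Let $L$ consist of all the sets $L_t$ together with, for every $\tau$, the points of the lower blocks of type $\tau$ that are below $p_\tau$ in $\cP$. Dually, let $U$ consist of all the sets $U_t$ together with the points of the upper blocks of type $\tau$ that are above $p_\tau$ in $\cP$. We draw the following arrows.
\begin{enumerate}
\item[(R1)] $x\to y$, if $x<y$ inside a block or inside some $\Gamma_t$.
\item[(R2)] $u\to w$, for each relation $u<w$ in \eqref{between}.
\item[(R3)] For every $t$, every $X\in\cX_t$, with $\tau=\tau_X$, and every $y$ in the domain of $\psi_X$:

$u\to\psi_X(y)$, if $u$ is in a lower block $(\tau,S)$ with $S\subseteq I_X$, and $u<\iota_\tau(y)$ in $\cP$;

$\psi_X(y)\to w$, if $w$ is in an upper block $(\tau,T)$ with $J_X\subseteq T$, and $\iota_\tau(y)<w$ in $\cP$.
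\item[(R4)] $a\to b$, if $a\in L$, $b\in U$, $\pi(a)\subseteq\pi(b)$, and $a$ and $b$ are not in the same $\Gamma_t$.
\end{enumerate}
We put $x<y$ in $\Sigma_\rho$ if there is a path of arrows from $x$ to $y$. Observe that no arrow enters a lower block from outside, and no arrow leaves an upper block. Also, $\pi(x)\subseteq\pi(y)$ for every arrow $x\to y$, since the values on a lower block $(\tau,S)$ are contained in $S$, and those on an upper block $(\tau,T)$ contain $T\cup Z$.

\begin{claim}
The map $\lambda$ strictly increases along the arrows (R2), (R3) and (R4).
\end{claim}
\begin{proof}
For (R3) this follows from the definition of $\cP_\tau^-$ and $\cP_\tau^+$. Let $x\to y$ be an arrow (R2) or (R4). By Proposition~\ref{slice} and Lemma~\ref{chains},
$$r_{\lambda(x)}\leq|\pi(x)^\circ|\leq|\pi(y)^\circ|\leq r_{\lambda(y)}.$$
The first inequality is strict if $x$ is in a block, and the last is strict if $y$ is in a block. So $\lambda(x)\leq\lambda(y)$, and equality would force $x$ and $y$ to be in the same $\Gamma_t$, which is excluded.
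\end{proof}

It follows that there are no directed cycles, so that $\Sigma_\rho$ is a poset, and that (B) holds. Moreover, no path can leave a block or some $\Gamma_t$ and return to it, so each of these keeps its own order.

\begin{claim}
The sets $L$ and $U$, with the restriction of $\pi$, form a marking of $\Sigma_\rho$.
\end{claim}
\begin{proof}
Consider an arrow that ends in $L$. If it ends in a lower block of type $\tau$, then it starts in the same block, at a point below $p_\tau$ in $\cP$. Otherwise it ends in some $L_t$. As the points of $L_t$ are minimal in $\Gamma_t$, it is then an arrow $u\to\psi_X(y)$ from (R3). By Proposition~\ref{slice}(a) we have $y<v$, so $u<\iota_\tau(y)<p_\tau$ in $\cP$. In both cases the arrow starts in $L$. Thus $L$ is a down-set, and dually $U$ is an up-set.

The positions in $L_t$ have size $r_t$, while those in lower blocks are distinct and have sizes different from every $r_t$. The positions in $U_t$ have size $r_t$ or $r_t-1$, while those in upper blocks are distinct and have sizes different from every $r_t$ and $r_t-1$. Hence $\pi$ is injective on $L$ and on $U$. The last condition on a marking follows from (R4) and Proposition~\ref{slice}.
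\end{proof}

In particular, a path that uses an arrow (R4) starts in $L$ and ends in $U$.

\begin{claim}\label{exact}
The relations between different blocks are exactly those in \eqref{between}. Moreover, let $X\in\cX_t$, $\tau=\tau_X$, $S\subseteq I_X$ and $T\supseteq J_X$. Then each $\psi_X(y)$ has the same relations to the points of the blocks $(\tau,S)$ and $(\tau,T)$ as $\iota_\tau(y)$ has in $\cP$.
\end{claim}
\begin{proof}
All the required relations are arrows, so we only have to show that paths create no others.

A path between different blocks goes from a point $u$ of a lower block to a point $w$ of an upper block, and $\pi(u)\subseteq\pi(w)$. If the blocks are not matched, we are done. Suppose that they are matched and have type $\tau$. If the path uses (R4), then $u<p_\tau<w$ in $\cP$. If it uses (R2), then it stays in the two blocks, and again $u<w$ in $\cP$. Otherwise it has the form
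$$u\leq u'\to\psi_{X'}(y')\leq\psi_{X''}(y'')\to w'\leq w,$$
where the three inequalities hold inside the lower block, inside $\Gamma_t$ and inside the upper block, and $\tau_{X'}=\tau_{X''}=\tau$. By Proposition~\ref{slice}(c) we have $X'=X''$, and so $y'\leq y''$. Therefore $u\leq u'<\iota_\tau(y')\leq\iota_\tau(y'')<w'\leq w$ in $\cP$.

Now consider a path from a point $u$ of the lower block $(\tau,S)$ to $\psi_X(y)$. If it uses (R4), then $u\in L$ and $\psi_X(y)\in U_t$. So $y>v$ by Proposition~\ref{slice}(a), and $u<p_\tau<\iota_\tau(y)$ in $\cP$. Otherwise it has the form $u\leq u'\to\psi_{X'}(y')\leq\psi_X(y)$, with $\tau_{X'}=\tau$. As before $X'=X$, and $u\leq u'<\iota_\tau(y')\leq\iota_\tau(y)$ in $\cP$. The argument for the upper block is dual.
\end{proof}

This completes the proof of (A). To prove (C), let $X\subseteq Y$, and choose $t\in[h-1]$ with $r_t$ as near to $|X^\circ|$ as possible. Then $|X^\circ|\geq r_t-g$ unless $t=1$, and $|X^\circ|\leq r_t+g$ unless $t=h-1$.

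If $|X^\circ|=r_t$, let $X'=X$. If $|X^\circ|>r_t$, let $X'\subseteq X$ have position of size $r_t+1$, and if $|X^\circ|<r_t$, let $X'\supseteq X$ have position of size $r_t-1$. Write $\tau=\tau_{X'}=(t,\cH,v,\gamma)$. The containments in Proposition~\ref{slice}(a) for $\psi_{X'}$ remain true with $X$ in place of $X'$. Indeed, if $|X^\circ|>r_t$, then no value on $U_t$ contains $X'$, so no point of $\cH$ is above $v$, and every subset of $X'$ is a subset of $X$. The case $|X^\circ|<r_t$ is dual. Hence $\psi_{X'}$ extends to an embedding $\varphi:\cH\to\Sigma_\rho+X$ which sends $v$ to the new point.

By Proposition~\ref{slice}(b), we can choose $S\subseteq I_{X'}$ of size $r_t-g-k$, with $S\subseteq X^\circ$ if $t>1$. Similarly, we can choose $T\subseteq[m]$ of size $r_t+g+k$ which contains $J_{X'}$, and also contains $X^\circ$ if $t<h-1$. The blocks $(\tau,S)$ and $(\tau,T)$ are matched, and Claim~\ref{exact} gives the required relations for all $y\neq v$.

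Finally, all values on the lower block are contained in $X$, and all values on the upper block contain $X$; recall that these blocks are empty when $t=1$ and $t=h-1$, respectively. So the new point is above exactly those points of the lower block that are in $L$, and below exactly those points of the upper block that are in $U$. These are the relations of $p_\tau$ in $\cP$, as required.
\end{proof}

\section{Bounded external saturation for all posets}
Proposition~\ref{glue} gives each new set the lower part of $\cP$, the upper part of $\cP$, and one critical piece between them. It remains to supply the rest of the middle slice. We cannot simply add it to every matched pair, as critical pieces belonging to different pairs might combine into a copy of $\cP$.

Instead, we take many overlapping copies of the whole construction and add critical pieces greedily. Every matched pair must then refuse some piece, because of some copy of $\cP$. A Ramsey argument finds one copy of the construction in which the refusals are consistent, and in which the copies of $\cP$ responsible for them avoid all other blocks.

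A \textit{labelled graph} is a finite complete bipartite graph, with a left side and a right side, in which every vertex and every edge has a label. A \textit{copy} of one labelled graph in another is an injection preserving sides and labels, which we identify with its image when convenient. Two edges are \textit{alike} if they have the same label, their left ends have the same label, and their right ends have the same label.

We recall the Hales--Jewett theorem \cite{hales}. For every finite non-empty set $E$ and every $k$ there is a $d$ such that every $k$-colouring of $E^d$ has a monochromatic line. Here a \textit{line} is obtained by fixing the entries outside some non-empty set of coordinates, and letting the entries in that set be equal and run through $E$.

The first conclusion of the next lemma is a form of the partite lemma of Ne\v set\v ril and R\"odl \cite{partite}, and the second is a standard random selection. We include the short proof.

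\begin{lemma}\label{ramsey}
For every labelled graph $K$ there is a labelled graph $K^*$, using the same vertex labels, with the following property. Suppose that each edge $e$ of $K^*$ is given a colour from $[k]$ and a set $W(e)$ of at most $k$ vertices. Then there is a copy of $K$ in $K^*$ in which edges that are alike have the same colour, and in which, for every edge $e$, no vertex of the copy other than the ends of $e$ belongs to $W(e)$.
\end{lemma}
\begin{proof}
We first ignore the sets $W(e)$, and consider a single class $E$ of alike edges of $K$, with edge label $\ell$ and with labels $\alpha$ and $\beta$ at the left and right ends. Take $d$ from the Hales--Jewett theorem.

We define a labelled graph $K'$. Its vertices with a given side and label are the words of length $d$ whose letters are either vertices of $K$ with that side and label, or a blank symbol. To label the edge between two words, look for the first coordinate in which neither word is blank and the two letters span an edge with a label other than $\ell$. If there is such a coordinate we use that label, and otherwise we use $\ell$.

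Every element of $E^d$ is an edge of $K'$, so a colouring of the edges of $K'$ gives a monochromatic line. Send a vertex $z$ of $K$ to the following word. In each moving coordinate of the line, the letter is $z$. In a coordinate fixed at an edge $xy\in E$, the letter is $x$ if $z$ is a left vertex with label $\alpha$, it is $y$ if $z$ is a right vertex with label $\beta$, and it is blank otherwise. For any edge, each fixed coordinate shows a blank or the label $\ell$, so this map preserves labels. It sends the edges of $E$ to the points of the line, so they all have the same colour.

We apply this construction once for each class of alike edges of $K$, each time to the graph produced by the previous step and to its corresponding class. Passing to copies in the reverse order gives the first conclusion.

For the second conclusion, replace each vertex of $K$ by $D$ clones with the same vertex and edge labels, where $D>k|K|^3$ and $|K|$ is the number of vertices. Apply the above to this larger graph. In the copy that we obtain, choose one clone of each vertex uniformly and independently. Given the chosen ends of an edge $e$, the chosen clone of any third vertex lies in $W(e)$ with probability at most $k/D$. By the union bound, some choice avoids all these events.
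\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be the labelled graph whose left vertices are the lower blocks and whose right vertices are the upper blocks. A vertex is labelled by its type. The label of an edge between types $\tau$ and $\tau'$ records whether the pair is matched, and which elements of $\cP_\tau^-\times\cP_{\tau'}^+$ are relations in \eqref{between}. Thus all matched pairs of a given type are alike. Take $K^*$ from Lemma~\ref{ramsey}. Call an edge of $K^*$ \textit{used} if it lies in some copy of $K$, and \textit{matched} if it is used and its label says that it is matched.

We build a poset $\Omega$. For each left vertex of $K^*$ with label $\tau$ we take a copy of $\cP_\tau^-$, and for each right vertex with label $\tau$ a copy of $\cP_\tau^+$. We again call these lower and upper blocks. Between the two blocks of a used edge we put the relations given by its label, and there are no other relations between blocks. We then add two kinds of \textit{inserts}.
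\begin{itemize}
\item For each copy $\kappa$ of $K$ and each choice of roles $\rho$, we add one insert consisting of new copies of $\Gamma_1,\dots,\Gamma_{h-1}$, so that together with the blocks of $\kappa$ it forms a copy $\Sigma_{\kappa,\rho}$ of $\Sigma_\rho$. This is possible by Proposition~\ref{glue}(A).
\item For each matched edge $e$, of type $\tau=(t,\cH,v,\gamma)$, we add a new copy of the slice $\sigma_\tau^{-1}(t)$, so that together with the two blocks of $e$ it forms a copy of $\cP$. We write $\cH_{e,i}$ for the piece corresponding to $\cH_{\tau,i}$, and we call these pieces \textit{optional}.
\end{itemize}
The points of an insert are incomparable to everything outside that insert and its own blocks. No point outside a lower block is below a point of it, and no point outside an upper block is above a point of it. So if $x<y<z$, then these three points lie in a single block, or in the two blocks of a used edge, or in one insert together with its blocks. Each of these is a poset, so $\Omega$ is a poset too.

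Let $\Omega_0$ be obtained from $\Omega$ by deleting all optional pieces. Define $\lambda$ on $\Omega_0$ as in Proposition~\ref{glue}(B), with value $t$ on the copies of $\sigma_\tau^{-1}(t)$. This map is order-preserving, and by that proposition and the choice of the slicings $\sigma_\tau$, each $\lambda^{-1}(s)$ is a disjoint union of copies of $\Gamma_s$ and members of $\cG_s$. Hence $\Omega_0$ is $\cP$-free by Lemma~\ref{free}.

Let $\cF$ be obtained by adding to $\Omega_0$ a maximal collection of optional pieces, subject to remaining $\cP$-free. For each matched edge $e$, some piece $\cH_{e,i}$ is missing from $\cF$, as otherwise the insert of $e$ and its blocks would form a copy of $\cP$. Give $e$ the colour $i$, for one such $i\leq k$. By maximality, there is a copy $\cP_e$ of $\cP$ in $\cF\cup\cH_{e,i}$.

We form $W(e)$ as follows. For each point of $\cP_e$ that lies in a block, we take the corresponding vertex of $K^*$. For each point of $\cP_e$ that lies in the insert of some $\Sigma_{\kappa,\rho}$, we take a vertex of $\kappa$ which is not an end of $e$; there is one, as $K$ has more than two vertices. Then $|W(e)|\leq k$. All other edges of $K^*$ get the colour 1 and $W(e)=\emptyset$.

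Let $\kappa$ be the copy of $K$ given by Lemma~\ref{ramsey}, and let $\rho(\tau)$ be the common colour of its matched edges of type $\tau$. This is a choice of roles. Put $\Sigma=\Sigma_{\kappa,\rho}$, which is a subposet of $\cF$. By the definition of $W(e)$,
\begin{equation}\label{clean}
\text{for every matched edge $e$ of $\kappa$, the copy $\cP_e$ meets $\Sigma$ only in the two blocks of $e$.}
\end{equation}
Every point of $\cF$ below a point of $L\subseteq\Sigma$, or above a point of $U\subseteq\Sigma$, lies in $\Sigma$. So the marking of $\Sigma$ is also a marking of $\cF$. We show that it satisfies the hypothesis of Lemma~\ref{realise}.

Let $X\subseteq Y$. Proposition~\ref{glue}(C) gives a type $\tau=(t,\cH,v,\gamma)$, a matched edge $e$ of $\kappa$ of this type, and an embedding $\varphi:\cH\to\Sigma+X$. The colour of $e$ is $i=\rho(\tau)$, so $\cP_e\subseteq\cF\cup\cH_{e,i}$. In $\cP_e$, replace each point of $\cH_{e,i}$ by the corresponding point of $\varphi(\cH)$. By \eqref{clean}, none of the replacement points was already in $\cP_e$.

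This replacement changes no relations. Those among the replaced points are preserved because $\varphi$ is an embedding. Those between the replaced points and the two blocks of $e$ are preserved by Proposition~\ref{glue}(C). Any other point of $\cP_e$ is incomparable to all of $\cH_{e,i}$, since $\cH_{e,i}$ is a connected component of its insert. By \eqref{clean} such a point lies outside $\Sigma$, so it is also incomparable to the insert of $\Sigma$ and to the new point, and hence to all of $\varphi(\cH)$.

Therefore $\cF+X$ contains a copy of $\cP$ for every $X\subseteq Y$. Both $\cF$ and $Y$ depend only on $\cP$, and Lemma~\ref{realise} gives $\esat(n,\cP)\leq|\cF|$ for all $n>|Y|+|\cF|$. For the finitely many smaller values of $n$ we have $\esat(n,\cP)\leq\sat(n,\cP)\leq2^n$, which finishes the proof.
\end{proof}

\section{Conclusions and further work}
Since our proof applies the Hales--Jewett theorem repeatedly, the constant that it gives is enormous. Some exponential dependence on $|\cP|$ is necessary, as the counting argument of \cite{gerbner} carries over to external saturation.

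Indeed, let $n\geq k\geq3$, and let $\cF$ be externally $C_k$-saturated. A set $A\cup B\notin\cF$ has a chain of at least $(k-1)/2$ members of $\cF$ below it or above it, and these have distinct projections. So either $B$ contains a projection of size at least $(k-3)/2$, or $B$ is contained in a projection that misses at least $(k-3)/2$ elements of $[n]$. Hence $2^n\leq|\cF|\,(1+2\cdot2^{n-(k-3)/2})$, and $|\cF|\geq2^{(k-7)/2}$. We expect this to be the true type of growth, as it is in the non-induced problem.

\begin{conjecture}
There is an absolute constant $c$ such that $\esat(n,\cP)\leq2^{c|\cP|}$ for every finite poset $\cP$ and every $n$.
\end{conjecture}

One may also forbid several posets at once. Lemma~\ref{free} depends on the number of slices being exactly one less than the height of the forbidden poset, and so our argument does not cover collections of posets with different heights. We do not know whether the external saturation number of every non-empty finite collection is bounded.

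Finally, P\'alv\"olgyi and Patk\'os \cite{external} also studied \textit{projective} saturation, which is the case $A=\emptyset$ of the definition, and showed that it is unbounded for antichains and forks. Theorem~\ref{main} shows that every such obstruction disappears once the family may also use sets lying below the cube. It would be interesting to know for which posets these sets are really needed.

\end{document}
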